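# Critical number of noise sources for arbitrary sets of couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the capacity of the noise reduction model, or symmetric perceptron, for an arbitrary set of coupling vectors and an arbitrary Gaussian noise covariance. Let $w$ be the Gaussian width of the coupling set. We prove that the filter outputs reach every acceptance region of Gaussian measure at least $e^{-(1-o(1))w^2/2}$, and that this exponent is optimal for every coupling set. Consequently the annealed formula, with the entropy replaced by $w^2/2$, is a universal *lower* bound on the capacity, and its constant is optimal. We also show that the replica symmetric formula is asymptotically exact for binary couplings with a strong signal or with decaying noise levels. Finally, we determine the capacity of every coupling set up to absolute constants, uniformly in the tolerance $k\ge2$.

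## I. The model

Inoue and Carlucci [1], following van Mourik, Wong and Bollé [2], asked how many noise sources a linear filter with binary couplings can suppress. Source $\mu$ reaches $N$ detectors through a standard Gaussian vector $\xi^\mu$. A filter $J\in\{\pm1\}^N$ tolerates it if $|\xi^\mu\cdot J|/\sqrt N<k$. Let $p_c$ be the largest $p$ such that one filter tolerates the first $p$ sources.

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $H=1-\Phi$, and $Dy=\varphi(y)dy$. For $\alpha_c=p_c/N$, Ref. [1] obtained a replica symmetric (RS) estimate and an annealed upper bound,

$$
\alpha_c^{(0)}=\frac{2/\pi}{\Delta(k)},\qquad
\alpha_c^{\rm anneal}=\frac{\log 2}{-\log[1-2H(k)]},\qquad
\Delta(k)=\int Dy\,(|y|-k)_+^2 . \tag{1}
$$

It also argued that the behaviour near the de Almeida–Thouless line is the same for all symmetric coupling distributions.

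The annealed value is now known to be exact in this model [3–5], and the critical window is understood [6]. For Ising and spherical couplings there are variational formulas for the free energy [7] and limit theorems for its fluctuations [8]. These results use the structure of the cube or the sphere. For general coupling sets, Gordon's inequality gives upper bounds [9,10], and Altschuler proved concentration results that do not locate the threshold [11]. We know of no lower bound that complements Gordon's for a general nonconvex set. This paper supplies one.

Let the $\xi^\mu$ be independent with a nonsingular covariance $\Gamma$, and let $J$ range over any set of nonzero vectors. We measure the tolerance in units of the root mean square noise passed by the filter. With $x=\Gamma^{1/2}J/|\Gamma^{1/2}J|$, the problem is to find $x$ in a set $T$ of unit vectors such that

$$
Gx\in K=(-k,k)^p ,
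$$

where $G$ is a $p\times N$ standard Gaussian matrix. We take $T$ nonempty and compact. Fixing the signal-to-noise ratio amounts to fixing $x\cdot e=\sqrt q$ for a unit vector $e$. Correlations between sources, or other criteria of acceptance, replace the box by another Borel set $K\subset\mathbb R^p$.

The Gaussian width of $T$ is

$$
w=w(T)=\mathbb E\max_{x\in T}g\cdot x ,
$$

where $g$ is a standard Gaussian vector. For the binary cube, $w^2=2N/\pi$. Theorem 1 below shows that $w$ locates the measure above which *every* region $K$ is reached. Theorem 2 gives, for every $T$ with $w\to\infty$,

$$
(1-o(1))\,\frac{w^2/2}{-\log[1-2H(k)]}\ \le\ p_c\ \le\ (1+o(1))\,\frac{w^2}{\Delta(k)} , \tag{2}
$$

with both constants optimal, and a stronger lower bound when the signal is fixed. Theorem 3 removes the $k$-dependent gap in (2), up to an absolute constant.

Throughout, $\gamma$ is the standard Gaussian measure and $c,C$ are positive absolute constants. We use $H(r)\le e^{-r^2/2}$ for $r\ge0$. We also use Gaussian concentration: an $\ell$-Lipschitz function of $g$ deviates from its mean by $r$, on a given side, with probability at most $e^{-r^2/2\ell^2}$.

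## II. Comparison with half-spaces

Take unit vectors $x_1,\dots,x_n$ with overlaps $R_{ij}=x_i\cdot x_j$, and Borel sets $K_i\subset\mathbb R^p$ with $\gamma(K_i)=H(a_i)\in(0,1)$. Call the event $\{Gx_i\notin K_i\text{ for all }i\}$ a *miss*. For a correlation matrix $\Sigma$, put

$$
F(b)=\mathbb P(Z_i\le b_i\text{ for all }i),\qquad Z\sim\mathcal N(0,\Sigma).
$$

Subscripts on $F$ denote derivatives in $b$.

We may assume that $R$ and $\Sigma$ are nonsingular. Otherwise replace $x_i$ by $\sqrt{1-\epsilon}\,x_i+\sqrt\epsilon f_i$, with new orthonormal coordinates $f_i$, replace $\Sigma$ by $(1-\epsilon)\Sigma+\epsilon I$, and let $\epsilon\to0$. The miss probability converges, because each $Gx_i$ keeps the law $\gamma$ and $1_{K_i}$ can be approximated in $L^1(\gamma)$ by continuous functions.

We use a martingale construction of the kind Eldan used for Borell's inequality [12]. Let $B_t$ be a matrix Brownian motion with $B_1=G$, and define $a_i(t)$ for $t<1$ by

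$$
H(a_i(t))=\mathbb P(B_1x_i\in K_i\mid B_t).
$$

The right side is a martingale with values in $(0,1)$. Since $H'=-\varphi$ and $H''(a)=a\varphi(a)$, Itô's formula gives adapted vectors $\sigma_i\in\mathbb R^p$ with

$$
da_i=\sigma_i\cdot(dB\,x_i)+\tfrac12a_i|\sigma_i|^2dt,\qquad
d\langle a_i,a_j\rangle=R_{ij}\,\sigma_i\cdot\sigma_j\,dt .
$$

As $t\to1$, almost surely $a_i(t)\to+\infty$ if $Gx_i\notin K_i$, and $a_i(t)\to-\infty$ otherwise.

The density $f$ of $Z$ satisfies $\sum_j\Sigma_{ij}\partial_jf=-z_if$. Set $z_i=b_i$ and integrate over $z_j\le b_j$ for $j\ne i$. This gives

$$
\sum_j\Sigma_{ij}F_{ij}=-b_iF_i .
$$

Also $F_i\ge0$, and $F_{ij}\ge0$ for $i\neq j$. Hence, for a fixed shift $s$, the process $F(a(t)+s\mathbf 1)$ has drift $\frac12A\,dt$, where

$$
A=\sum_{i\ne j}F_{ij}\Big[R_{ij}\,\sigma_i\cdot\sigma_j-\tfrac12\Sigma_{ij}\big(|\sigma_i|^2+|\sigma_j|^2\big)\Big]-sV,
\qquad V=\sum_iF_i|\sigma_i|^2 . \tag{3}
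$$

**Lemma 1.** *If $\Sigma_{ij}\ge|R_{ij}|$ for all $i,j$, then $\mathbb P(\text{miss})\le F(a)$.*

*Proof.* For $s=0$, (3) gives $A\le0$. So $F(a(t))$ is a bounded supermartingale, and its limit is the indicator of a miss. ∎

For $\Sigma=R$ with nonnegative entries, this is Neeman's theorem, which extends results of Borell and of Isaksson and Mossel [13]. With $\Sigma=R$ and negative overlaps the inequality is false. For example, $T=\{x,-x\}$ almost surely reaches a half-space through the origin, but it misses a symmetric set of measure $1/2$ half of the time. We show next that a small shift repairs the comparison.

## III. Negative overlaps

**Theorem 1.** *Let $T$ be any set of unit vectors, of width $w$, and let $r\ge18$. If $K\subset\mathbb R^p$ is a Borel set with $\gamma(K)\ge H(w-r)$, then*

$$
\mathbb P(Gx\notin K\text{ for all }x\in T)\le(3w+4)\,e^{-r^2/64}.
$$

Conversely, the half-space $\{z_1\ge w+r\}$ has measure $H(w+r)$ and is reached with probability at most $e^{-r^2/2}$. So, for every $T$, the critical value of $H^{-1}(\gamma(K))$ for the hardest region is $w+O(\sqrt{\log(2+w)})$.

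In this section $\Sigma=R$, so the sum in (3) equals $-\frac12\sum_{i,j}F_{ij}R_{ij}|\sigma_i-\sigma_j|^2$. Its terms have both signs. We control it by combining Royen's proof of the Gaussian correlation inequality [14] with Ginibre's duplication of variables [15].

**Lemma 2.** *For all $b\in\mathbb R^n$ and all vectors $\sigma_1,\dots,\sigma_n$,*

$$
\sum_{i,j}(FF_{ij}-F_iF_j)\,R_{ij}\,|\sigma_i-\sigma_j|^2\ge0 .
$$

*Proof.* Put $(R_t)_{ij}=R_{ij}e^{-t|\sigma_i-\sigma_j|^2}$. Then $R_{t+u}$ is the entrywise product of $R_t$ with a correlation matrix. Oppenheim's inequality [16] says that such a product does not decrease the determinant. So every principal minor $m_S(t)$ of $R_t$ is nondecreasing in $t$.

We first run Royen's argument along this path. Let $X_i^{(d)}$ be half the sum of the squared $i$-th coordinates of $d$ independent $\mathcal N(0,R_t)$ vectors. For $\lambda_i\ge0$,

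$$
\mathbb E\prod_ie^{-\lambda_iX_i^{(d)}}=\Big(\sum_{S\subset\{1,\dots,n\}}m_S(t)\prod_{i\in S}\lambda_i\Big)^{-d/2}.
$$

Therefore the functions $f_i(u)=e^{-\lambda_iu}$ satisfy

$$
\frac{d}{dt}\,\mathbb E\prod_if_i(X^{(1)}_i)
=-\frac12\sum_Sm_S'(t)\ \mathbb E\prod_{i\in S}(-f_i')(X_i^{(3)})\prod_{i\notin S}f_i(X_i^{(3)}). \tag{4}
$$

Both sides are linear in each $f_i$. A $C^1$ function with compact support in $[0,\infty)$ can be approximated uniformly, together with its derivative, by polynomials in $e^{-u}$. So (4), integrated in $t$, holds for such functions. If they are nonnegative and nonincreasing, the right side is nonpositive. Approximating indicators, we find that for $W\sim\mathcal N(0,R_t)$ the probability of any symmetric box $\{|W_i|\le\rho_i\text{ for all }i\}$ is nonincreasing in $t$.

Now let $U\sim\mathcal N(0,R)$ be independent of $W$, and put $Z^\pm=(U\pm W)/\sqrt2$. Then

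$$
\Pi(t):=\mathbb P(Z^+\le b,\ Z^-\le b)=\mathbb P\big(|W_i|\le\sqrt2\,b_i-U_i\text{ for all }i\big).
$$

Conditioning on $U$ shows that $\Pi$ is nonincreasing. Each of $Z^\pm$ has covariance $(R+R_t)/2$, and their cross covariance is $(R-R_t)/2$. In particular they are independent at $t=0$. The heat equation for Gaussian densities gives

$$
0\ge\Pi'(0)=\frac12\sum_{i,j}\frac{d(R_t)_{ij}}{dt}\Big|_{t=0}(FF_{ij}-F_iF_j),
$$

which is the claim. ∎

We also need two bounds on the first derivatives. The second is an anticoncentration estimate of a known type [17].

**Lemma 3.** *Suppose $F(b)=\Phi(\eta)$ with $\eta\ge0$. Then, for every unit vector $u$,*

$$
\sum_iF_i\,|x_i\cdot u|\le2\varphi(\eta),\qquad\sum_iF_i\le\mathbb E\max_iZ_i+\tfrac12 .
$$

*Proof.* $F$ is the Gaussian measure of the polyhedron $\{g:g\cdot x_i\le b_i\text{ for all }i\}$, and $F_i$ is the Gaussian surface measure of its $i$-th facet. Project the facets along $u$. The first sum becomes the average, over Gaussian lines parallel to $u$, of $\varphi(l_-)+\varphi(l_+)$, where $[l_-,l_+]$ is the chord. An empty chord contributes zero.

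The function $\mathcal I=\varphi\circ\Phi^{-1}$ is concave, symmetric about $1/2$, and increasing on $[0,1/2]$. A chord of measure $m$ therefore contributes at most $2\mathcal I((1-m)/2)$. By Jensen's inequality the average is at most

$$
2\mathcal I\big((1-F)/2\big)\le2\mathcal I(1-F)=2\varphi(\eta).
$$

For the second bound, note that $b_i\ge0$ because $F\ge1/2$. The events $E_i=\{Z_i-b_i=\max_j(Z_j-b_j)\ge0\}$ are almost surely disjoint. Given $Z_i=z\ge b_i$, the event $E_i$ says that

$$
Z_j-R_{ij}Z_i\le b_j-b_i+(1-R_{ij})z\quad\text{for all }j .
$$

The left sides are independent of $Z_i$. So the conditional probability is nondecreasing in $z$, and at $z=b_i$ it equals $F_i/\varphi(b_i)$. Hence

$$
\mathbb E[Z_i;E_i]\ge\frac{F_i}{\varphi(b_i)}\int_{b_i}^\infty z\varphi(z)\,dz=F_i .
$$

Summing gives $\sum_iF_i\le\mathbb E(\max_iZ_i)_+\le\mathbb E\max_iZ_i+\mathbb E(Z_1)_-$, and the last term is less than $1/2$. ∎

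*Proof of Theorem 1.* We may assume $\gamma(K)<1$. By passing to a finite subset and perturbing as in Section II, it suffices to treat linearly independent $x_1,\dots,x_n$ whose width is within $1/10$ of $w$. All the $a_i(0)$ are equal and at most $w-r$.

*Step 1: a supermartingale.* Fix a shift $s$ and write $F(a(t)+s\mathbf 1)=\Phi(\eta_t)$. This process has quadratic variation $Q\,dt$, where

$$
Q=\sum_{i,j}F_iF_jR_{ij}\,\sigma_i\cdot\sigma_j=\sum_{\mu=1}^p\Big|\sum_iF_i\sigma_i^\mu x_i\Big|^2 .
$$

Suppose $\eta_t\ge0$. For a unit vector $u$, the Cauchy–Schwarz inequality and Lemma 3 give

$$
\Big(\sum_iF_i\sigma_i^\mu\,x_i\cdot u\Big)^2\le2\varphi(\eta)\sum_iF_i(\sigma_i^\mu)^2 .
$$

Hence $Q\le2\varphi(\eta)V$. Lemma 3 also gives $|v|\le2\varphi(\eta)$ for $v=\sum_jF_jx_j$. Inserting Lemma 2 in (3),

$$
A\le\frac1F\Big[Q-\sum_iF_i|\sigma_i|^2\,x_i\cdot v\Big]-sV\le(8\varphi(\eta)-s)V\le(4-s)V .
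$$

By Itô's formula, for $\theta>0$ the drift of $e^{\theta\eta_t}$ is

$$
\frac{\theta e^{\theta\eta}}{2\varphi(\eta)}\Big[A+\frac{(\theta+\eta)Q}{\varphi(\eta)}\Big]
\le\frac{\theta e^{\theta\eta}}{2\varphi(\eta)}\,(4-s+2\theta+2\eta)\,V .
$$

Put $\bar\eta=(r-5)/4>3$. If $s\ge4+2\theta+2\bar\eta$, then $e^{\theta\eta_t}$, stopped when $\eta_t$ leaves $(0,\bar\eta)$, is a bounded supermartingale. Starting from $\eta=1$, it follows that

$$
\mathbb P(\eta\text{ reaches }\bar\eta\text{ before }0)\le e^{-\theta(\bar\eta-1)}. \tag{5}
$$

*Step 2: resetting the shift.* Divide time into rounds $m=0,1,\dots$. At the start of round $m$, choose the shift $s_m$ so that $\eta=1$. Keep this shift until $\eta$ reaches $0$, when the next round begins, or until it reaches $\bar\eta$, when we stop.

Concentration gives $F(a(0)+(r-1)\mathbf 1)\le e^{-0.9^2/2}<\Phi(1)$, so $s_0\ge r-1$. Each reset raises $F$ by $\Phi(1)-\frac12>\frac13$. By Lemma 3, $dF/ds\le w+1$ during a reset. Hence

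$$
s_m\ge r-1+m\delta,\qquad\delta=\frac1{3(w+1)} .
$$

We may thus apply (5) in round $m$ with $\theta=\bar\eta+m\delta/2$. The probability that we ever stop is at most

$$
\sum_{m\ge0}e^{-\bar\eta(\bar\eta-1)-m\delta}\le(1+1/\delta)\,e^{-(r-5)(r-9)/16}\le(3w+4)\,e^{-r^2/64}.
$$

*Step 3: a miss forces a stop.* On a miss, every $a_i(t)$ tends to $+\infty$, so every round ends before time $1$. The paths $a_i(t)$ are also bounded below. Infinitely many rounds would give $s_m\to\infty$, which contradicts $F=\Phi(1)$ at the start of each round. So some round ends at $\bar\eta$. ∎

For binary couplings with white noise, Theorem 1 says that any given region of measure at least $\exp(-N/\pi+C\sqrt{N\log N})$, in any dimension, is reached with probability tending to one. Half-spaces show that the constant $1/\pi$ is optimal.

## IV. RS and annealed bounds

We now return to the box and include the signal. The energetic term in the RS entropy of Ref. [1] is $-\alpha L(k,q)$, where

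$$
L(k,q)=\int Dy\,\ell(y),\qquad
\ell(y)=-\log\left[H\Big(\frac{-k+\sqrt q\,y}{\sqrt{1-q}}\Big)-H\Big(\frac{k+\sqrt q\,y}{\sqrt{1-q}}\Big)\right].
$$

**Theorem 2.** *Fix $k>0$ and $0<\epsilon<1$. Suppose that $x\cdot e=\sqrt q$ for all $x\in T$, where $e$ is a unit vector and $0\le q<1$. Then*

$$
(1-\epsilon)\,\frac{w^2}{2(1-q)L(k,q)}\ \le\ p_c\ \le\ (1+\epsilon)\,\frac{w^2}{\Delta(k)} \tag{6}
$$

*with probability tending to one as $w\to\infty$, uniformly in $N$, $T$ and $q$. Moreover $2(1-q)L(k,q)\to\Delta(k)$ as $q\to1$.*

Every $T$ satisfies the hypothesis with $q=0$, after adding an unused coordinate. This gives (2).

*Proof.* The bracket defining $\ell$ is the Gaussian measure of an interval with centre $\sqrt q\,y/\sqrt{1-q}$ and half-length at least $k$. Hence

$$
0\le(1-q)\,\ell(y)\le C_k(1+y^2),
$$

with $C_k$ depending only on $k$. Gaussian tail asymptotics give $2(1-q)\ell(y)\to(|y|-k)_+^2$ as $q\to1$. By dominated convergence, $2(1-q)L$ extends to a positive continuous function on $[0,1]$, with value $\Delta(k)$ at $q=1$.

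For the lower bound, write $x=\sqrt q\,e+\sqrt{1-q}\,u$ with $u\perp e$. The unit vectors $u$ form a set of width $w'=w/\sqrt{1-q}$. Condition on $y=Ge$, which is independent of all the $Gu$. The constraints become $Gu\in K_y$, where

$$
K_y=\{z:|\sqrt q\,y_\mu+\sqrt{1-q}\,z_\mu|<k\text{ for all }\mu\},\qquad
-\log\gamma(K_y)=\sum_{\mu=1}^p\ell(y_\mu).
$$

Take $p=\lceil(1-\epsilon)w'^2/(2L)\rceil$. By the bounds above, $p\to\infty$ and $\operatorname{Var}\ell/L^2$ stays bounded, both uniformly in $q$. Chebyshev's inequality then gives, with probability tending to one,

$$
\gamma(K_y)\ge e^{-(1-\epsilon/2)w'^2/2}\ge H(w'-\epsilon w'/4).
$$

Theorem 1 with $r=\epsilon w'/4$ provides a solution.

The upper bound is the standard application of Gordon's inequality [9,10]. Put $d(z)=\max_{|v|=1}(v\cdot z-k\|v\|_1)$. This function lies in $[-k,0]$ on the box and equals the distance to the box outside it. Gordon's inequality states that

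$$
\mathbb E\min_{x\in T}d(Gx)\ge\mathbb E\,d(g)-w ,
$$

with $g$ standard in $\mathbb R^p$. By the law of large numbers, $\mathbb E\,d(g)\ge(1-o(1))\sqrt{p\Delta(k)}$. For $p=\lfloor(1+\epsilon)w^2/\Delta(k)\rfloor$ and large $w$, the expected minimum is thus at least $c\epsilon w$. The minimum is 1-Lipschitz in $G$, so it is positive with probability tending to one. ∎

Neither side of (6) can be improved, for any $k$ and $q$. For the lower bound, let the vectors $u$ be $n$ orthonormal vectors, so that $w'^2\sim2\log n$. Given $y$, the expected number of solutions is $n\gamma(K_y)$. This tends to zero in probability when $p\ge(1+\epsilon)\log n/L$. Binary examples are obtained by appending the rows of a Hadamard matrix to a block of $+1$'s.

For the upper bound, take vectors $\sqrt q\,e+\sqrt{q'-q}\,e'+\sqrt{1-q'}\,u$, with $e,e',u$ orthonormal, $q'\to1$ and $w\to\infty$. They have overlap $\sqrt{q'}$ with a fixed unit vector. Applying (6) with $q'$ makes its two sides coincide asymptotically.

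Theorem 2 gives exact asymptotics in the following cases. In each, $k>0$ is arbitrary and fixed, and the equivalences hold in probability.

**(a) Binary couplings with unequal noise levels.** Let $\Gamma={\rm diag}(d_1^2,\dots,d_N^2)$ with $d_j>0$. Then $w^2=\frac2\pi N_{\rm eff}$, where $N_{\rm eff}=(\sum_jd_j)^2/\sum_jd_j^2$. So $p_c$ has order $N_{\rm eff}$ whenever $N_{\rm eff}\to\infty$.

Suppose also that some set of detectors carries a fraction $1-o(1)$ of $\sum_jd_j^2$ but only a fraction $o(1)$ of $\sum_jd_j$. Fixing $J_j=1$ on this set gives a subset of $T$ with $q\to1$ and width $(1-o(1))w$. Therefore

$$
p_c\sim\alpha_c^{(0)}(k)\,N_{\rm eff}.
$$

This applies to $d_j=j^{-\beta}$ for all $1/2\le\beta\le1$: take the first $\lfloor\log N\rfloor$ detectors if $\beta>1/2$, and the first $\lfloor N/\log N\rfloor$ if $\beta=1/2$. The RS formula of Ref. [1], which fails for equal noise levels, is exact here.

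**(b) Binary couplings with a strong signal.** Let $\Gamma=I$ and require $\sum_jJ_j=mN$, so that $q=m^2$. The maximum defining $w$ puts the minus signs on the smallest coordinates of $g$. Hence $w^2/N\to4\varphi(z)^2$, where $H(z)=(1-m)/2$. Letting $N\to\infty$ and then $m\to1$ in (6), we obtain

$$
\frac{p_c}{N}\sim\frac{2(1-m)^2\log\frac1{1-m}}{\Delta(k)} .
$$

**(c) A criterion for the annealed value.** Suppose that $T$ is finite and $w^2\sim2\log|T|\to\infty$. Then (2) meets the first moment bound, and

$$
p_c\sim\frac{\log|T|}{-\log[1-2H(k)]}.
$$

No second moment calculation is needed. An example is the set of normalized $n\times n$ permutation matrices, for which greedy row-by-row selection gives $w^2\ge(2-o(1))\,n\log n$.

For the unweighted cube with a box constraint, the lower bound in (2) has $1/\pi$ in place of the exact $\log2$ of Refs. [3–5]. The examples above show that no better bound can depend on the width alone.

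## V. Large tolerance

The two sides of (2) differ by a factor of order $k^2$ when $k$ is large. To close this gap we examine $T$ at the scale $1/k$. Replace $T$ by $T\cup(-T)$, which does not change $p_c$, and define:

- $n_k$, the largest size of a subset of $T$ whose distinct points satisfy $|x\cdot x'|\le1-1/(2k^2)$;
- $w_k$, the supremum over $x_0\in T$ of the width of the cell $T(x_0)=\{x\in T:|x-x_0|\le1/k\}$.

A similar pair of parameters governs random hyperplane tessellations [18].

**Theorem 3.** *For every $N$, every $T$ and every $k\ge2$,*

$$
c\,\frac{1+\log n_k+k^2w_k^2}{H(k)}\ \le\ \mathbb E\,p_c+1\ \le\ C\,\frac{1+\log n_k+k^2w_k^2}{H(k)} .
$$

*Proof.* Let $S$ be a subset attaining $n_k$. In a cell $T(x_0)$, write $x=c_xx_0+v_x$ with $v_x\perp x_0$. Then $|v_x|\le1/k$ and $1-1/(2k^2)\le c_x\le1$. The width of $\{v_x\}$ lies between $w(T(x_0))-1/k^2$ and $w(T(x_0))$.

*Upper bound.* By maximality of $S$, every $x\in T$ lies, up to sign, in a cell centred in $S$. Fix such a cell and condition on $y=Gx_0$. The number $m$ of indices with $y_\mu\ge k+2/k$ is binomial, with parameters $p$ and $\varepsilon=H(k+2/k)\ge cH(k)$.

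For these indices $c_xy_\mu\ge k+1/(2k)$, so a solution in the cell needs $(Gv_x)_\mu\le-1/(2k)$ for all of them. The sum of these $m$ rows acts on the $v_x$ as $\sqrt m\,g$. Thus a solution requires

$$
\max_x(-g\cdot v_x)\ge\frac{\sqrt m}{2k}.
$$

If $m\ge16k^2w_k^2$, concentration bounds the probability of this event by $e^{-m/32}$. Also $\mathbb P(m<p\varepsilon/2)\le e^{-p\varepsilon/8}$. Hence

$$
\mathbb P(p_c\ge p)\le2n_ke^{-p\varepsilon/64}\qquad\text{whenever }p\varepsilon\ge32k^2w_k^2 .
$$

Summing over $p$ proves the upper bound.

*Lower bound from $n_k$.* We add the sources one at a time, as in Talagrand's work, and track a harmonic number, as in Matthews' covering bound [19]. Put $\rho=1-1/(2k^2)$, and define $k'$ by $H(k')=2H(k)$. Then $k'\ge k/2$.

Apply Lemma 1 with $p=1$, $K_i=(-k,k)$ and $\Sigma_{ij}=\rho$ for $i\ne j$. It shows that one source eliminates $m$ specified points of $S$ with probability at most

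$$
\int Dy\,\Phi(\zeta)^m,\qquad\zeta=\frac{\sqrt\rho\,y-k'}{\sqrt{1-\rho}} .
$$

Let $h_n=\sum_{j\le n}1/j$, with $h_0=0$. If $d$ of the $n$ surviving points are eliminated, induction on $d$ gives

$$
h_n-h_{n-d}=\sum_{m=1}^d\frac1m\binom dm\Big/\binom nm .
$$

The expectation of $\binom dm/\binom nm$ is the probability that a random $m$-subset of the survivors is eliminated. So each source lowers the harmonic number of the survivors, in conditional expectation, by at most

$$
\Lambda=\sum_{m\ge1}\frac1m\int Dy\,\Phi(\zeta)^m=-\int Dy\,\log H(\zeta).
$$

For $\zeta\le0$ we have $-\log H(\zeta)\le2\Phi(\zeta)$, and $\int Dy\,\Phi(\zeta)=H(k')$. For $\zeta>0$ we have $y>k'$ and

$$
-\log H(\zeta)\le C(1+\zeta^2)\le C\big(1+2k^2(y-k')^2\big).
$$

Since $\int Dy\,(y-k')_+^2\le2H(k')/k'^2$, it follows that $\Lambda\le CH(k)$. Optional stopping at the first time when no point of $S$ survives gives

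$$
\mathbb E\,p_c+1\ge\frac{h_{n_k}}{\Lambda}\ge c\,\frac{1+\log n_k}{H(k)} .
$$

*Lower bound from $w_k$.* Choose a cell of width $w_0\ge w_k/2$. We may assume that $kw_0$ exceeds a large absolute constant, since otherwise the previous bound suffices.

Put $\kappa=3/(2k)$ and write $Gx_0=\sqrt{1-\kappa^2}\,y+\kappa y'$, with $y,y'$ independent standard Gaussian vectors. Then

$$
Gx=\beta_xy+\tilde G\tilde x,\qquad\tilde x=(\kappa c_x,v_x),\qquad0\le\beta_x\le1,
$$

where $\tilde G$ is a standard Gaussian matrix independent of $y$. Because $c_x\ge7/8$, the vectors $\tilde x$ have nonnegative inner products, and their norms $\nu_x$ lie in $[1/k,2/k]$.

Given $y$, the constraints say that $\tilde G\tilde x/\nu_x$ lies in a product $K_x$ of intervals. Replacing $\beta_x$ by $1$ only decreases the measure of each interval. With $d=k(k-|y_\mu|)$, the $\mu$-th interval therefore has measure at least

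$$
\mathbb P(d-2k^2<k\nu_xZ<d),\qquad Z\sim\mathcal N(0,1).
$$

Since $1\le k\nu_x\le2$, minus the logarithm of this probability is at most

$$
f(d)=C(1+d^2)\,1_{d<2}+4H(d/2)\,1_{d\ge2}.
$$

The density of $d$ is at most $\frac2k\varphi(k)e^d\le CH(k)e^d$. Hence $\mathbb Ef(d)\le CH(k)$. By Markov's inequality, with probability at least $1/2$ we have, simultaneously for all $x$ in the cell,

$$
\gamma(K_x)\ge e^{-a^2/2}\ge H(a),\qquad a=C\sqrt{pH(k)} .
$$

On this event, apply Lemma 1 with $\Sigma=R$ to finite subsets exhausting a dense subset of the cell. The conditional probability of having no solution is at most

$$
\mathbb P\Big(\max_xg\cdot\tilde x\le2a/k\Big).
$$

This maximum is $(2/k)$-Lipschitz and has mean at least $w_0-1/k^2$. If $a\le kw_0/4$, concentration makes the probability at most $1/2$. Thus $\mathbb P(p_c\ge p)\ge1/4$ for all $p\le ck^2w_0^2/H(k)$, which completes the proof. ∎

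For the cube, $1+\log n_k+k^2w_k^2$ has order $N$, in agreement with the annealed value. For the sphere with $N\ge2$ it has order $N\log k$. This gives a capacity of order $Nk\log k\,e^{k^2/2}$, as predicted by the one-step replica symmetry breaking calculation of Ref. [2]. Theorem 3 gives the order of the capacity for every other coupling set and noise covariance, with constants that depend on none of the parameters.

## References

[1] J. Inoue and D. M. Carlucci, *Noise reduction in signal processing using binary couplings*, arXiv preprint (June 1998).

[2] J. van Mourik, K. Y. M. Wong and D. Bollé, arXiv:cond-mat/9804115.

[3] B. Aubin, W. Perkins and L. Zdeborová, *J. Phys. A* **52** (2019) 294003.

[4] W. Perkins and C. Xu, STOC 2021, arXiv:2102.05163.

[5] E. Abbe, S. Li and A. Sly, FOCS 2021, arXiv:2102.13069.

[6] D. J. Altschuler, arXiv:2205.02319; A. Sah and M. Sawhney, FOCS 2023, arXiv:2301.10701.

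[7] OpenAI, *The free energy of the Ising random perceptron* and *The free energy of the spherical random perceptron*, preprints (September 2026).

[8] H. Du, S. Gong, B. Huang and Z. Li, arXiv:2610.31736.

[9] Y. Gordon, *Israel J. Math.* **50** (1985) 265; *Lecture Notes in Math.* **1317** (1988) 84.

[10] M. Stojnic, *Discrete perceptrons*, arXiv:1306.4375.

[11] D. J. Altschuler, *Zero-one laws for random feasibility problems*, arXiv:2309.13133.

[12] R. Eldan, *A two-sided estimate for the Gaussian noise stability deficit*, arXiv:1307.2781.

[13] J. Neeman, *A multidimensional version of noise stability*, arXiv:1307.8082; C. Borell, *Z. Wahrsch. Verw. Gebiete* **70** (1985) 1; M. Isaksson and E. Mossel, *Israel J. Math.* **189** (2012) 347.

[14] T. Royen, *Far East J. Theor. Stat.* **48** (2014) 139; R. Latała and D. Matlak, arXiv:1512.08776.

[15] J. Ginibre, *Commun. Math. Phys.* **16** (1970) 310. For a different use of doubling in nonsymmetric Gaussian correlation, see S. Nakamura and H. Tsuji, *The Gaussian correlation inequality for centered convex sets and the case of equality*, preprint (2025).

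[16] R. A. Horn and C. R. Johnson, *Matrix Analysis* (Cambridge University Press), Section 7.8.

[17] F. Nazarov, *Lecture Notes in Math.* **1807** (2003) 169; V. Chernozhukov, D. Chetverikov and K. Kato, *Probab. Theory Relat. Fields* **162** (2015) 47.

[18] S. Dirksen, S. Mendelson and A. Stollenwerk, arXiv:2201.05204.

[19] M. Talagrand, *Random Struct. Algorithms* **15** (1999) 436; P. Matthews, *Ann. Probab.* **16** (1988) 189.
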